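# Ballistic Operator-Norm Locality Bounds for the Bose–Hubbard Model with Two-Photon and Higher-Order Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemm and Möbus recently showed that on-site $\ell$-photon loss with $\ell>2$ gives the Bose–Hubbard model a Lieb–Robinson bound valid for every initial state. Their light cone is almost linear and has quasi-polynomial tails. They left open whether the velocity is finite and whether two-photon loss suffices. We answer both questions affirmatively. For every $\ell\ge2$ and every graph of bounded degree, cutting the system at distance $d$ from a local observable changes its evolution by $O((vt/d)^{cd})$ in operator norm. This form is optimal up to the constants $v$ and $c$, and no such bound holds for $\ell=1$. In the critical case $\ell=2$, the occupation bounds are not integrable at time zero. We overcome this with an exact cancellation between two-photon loss and an auxiliary one-photon loss, which we then remove. We also obtain a linear light cone for four-photon cat-code dissipation.

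## 1. Introduction

In a quantum spin system with short-range interactions, perturbations spread at a bounded speed, whatever the state. This is the Lieb–Robinson bound [1], which extends to Markovian open dynamics [2, 3]. Its velocity is proportional to the norm of the local interaction, so it says nothing about lattice bosons, whose hopping terms are unbounded.

For closed Bose–Hubbard models, the known substitutes restrict the initial state [4–8]. For bounded-density states in dimension $D$, Kuwahara, Vu and Saito [7] obtained a light cone of radius $t^D$ up to logarithms, and Elgart and Lemm [8] recently gave a shorter proof. Some restriction is unavoidable. Under free hopping, a large enough initial occupation can be detected at any distance in arbitrarily short time [9, App. D].

Lemm and Möbus [9] discovered that nonlinear loss removes the need for such a restriction. On a finite graph $(V,E)$, they studied the generator

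$$
\mathcal L=-i[H,\cdot]+\sum_{x\in V}\gamma_x\mathcal D[a_x^\ell],\qquad \mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\},\tag{1.1}
$$

where, with $J_{yx}=\overline{J_{xy}}$ and $U_x,\mu_x\in\mathbb R$,

$$
H=\sum_{b\in E}H_b+\sum_{x\in V}\Big(\tfrac{U_x}2N_x(N_x-1)-\mu_xN_x\Big),\qquad H_{\{x,y\}}=-J_{xy}a_x^\dagger a_y-J_{yx}a_y^\dagger a_x .
$$

Let $\tau_t$ be the Heisenberg evolution and $\tau_t^{X[r]}$ its restriction to the $r$-neighborhood of $X$. Using the moment regularization of [10], they proved on $\mathbb Z^D$ that, for $\ell>2$ and $A$ supported in $X$,

$$
\|\tau_t(A)-\tau_t^{X[r]}(A)\|\le C|X|(1+t)\|A\|\exp\Big[-c\log^2\Big(2+\frac r{1+t}\Big)\Big].\tag{1.2}
$$

This gives a cone $r\gtrsim t^{1+\eta}$ for each $\eta>0$. Two problems are left open in [9, Sec. 6]: a finite velocity with exponential tails, and any state-independent locality bound for $\ell=2$. The latter case describes inelastic two-body collisions in cold gases [11].

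Theorem 3.1 solves both problems.

- It replaces the right side of (1.2) by $2|X|\|A\|(vt/r)^{cr}$. The cone is linear and the tails are superexponential.
- It holds for all $\ell\ge2$, which is the exact range of validity.
- It gives decay on all graphs of bounded degree, including those of exponential growth.

For $\ell\ge3$, we use regularization anew at each step of the Lieb–Robinson recursion, instead of truncating the hopping. This leads to a Gronwall inequality with an integrable singular kernel, of a type familiar from parabolic equations [12].

For $\ell=2$, occupations at time $s$ can be of order $1/s$, and that kernel is no longer integrable. The proof then has three ingredients.

1. We measure observables in time-dependent weighted norms, in which a ladder operator has size about $s^{-1/2}$. These norms combine the time-dependent occupation scale of [9] with the spatial weights of [10], using exponential moments.
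2. We control the commutators $[a_y,\tau_t(A)]$. If these are bounded, a hopping term costs only $s^{-1/2}$, which is integrable. Their evolution equation has one critical term, and one-photon loss of rate $2\gamma_y$ cancels it exactly. We add this loss during a very short initial period, and the resulting commutator bound shows that it has little effect. Commuting a derivation through a Lindbladian is the intertwining method of [13, 14]. To our knowledge, this cancellation and its use for locality are new.
3. We concatenate short-time estimates, as in [4]. To keep the cone linear, we use local oscillation seminorms and a Dobrushin-type influence estimate. These tools come from the study of mixing [15–17].

Section 2 fixes notation, Section 3 states the results, and Section 4 proves them. Section 5 gives consequences. Appendix A contains the lower bounds.

## 2. Preliminaries

Let $(V,E)$ be a finite graph of maximum degree at most $\Delta$, where $\Delta\ge2$. Edges are two-element sets, and $\operatorname{dist}$ is the graph distance between sites or sets. We write $X[r]=\{y:\operatorname{dist}(y,X)\le r\}$, and $\partial_ER$ is the set of edges with exactly one endpoint in $R$. When an edge $b$ is fixed, we put $\Lambda_j=b[j]$ and $\Lambda_{-1}=\varnothing$.

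At most $2\Delta^j$ sites lie at distance $j$ from an edge, and at most $\Delta^{j+1}$ edges lie at distance $j$ from a site. Hence, for $0<\xi\le1/(2\Delta)$ and with $\xi^\infty=0$,

$$
\sum_{x:\operatorname{dist}(x,b)\ge j}\xi^{\operatorname{dist}(x,b)}\le4(\Delta\xi)^j,\qquad
\sum_{b:\operatorname{dist}(x,b)\ge j}\xi^{\operatorname{dist}(x,b)}\le2\Delta(\Delta\xi)^j.\tag{2.1}
$$

**Dynamics.** The Hilbert space is $\mathcal H=\bigotimes_{x\in V}\ell^2(\mathbb N_0)$, with ladder operators $a_x,a_x^\dagger$ and $N_x=a_x^\dagger a_x$. The operator norm is $\|\cdot\|$. Let $Q_n$ project onto $\sum_xN_x\le n$, and let $\mathcal T_f$ consist of the operators with $\rho=Q_n\rho Q_n$ for some $n$.

For $F\subseteq E$, let $\mathcal L_F$ be (1.1) with hopping only on $F$, and let $\tau^F_t$ be its Heisenberg evolution. Distances always refer to $(V,E)$. We call a generator *admissible* if it has the form

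$$
\mathcal G=\mathcal L_F+\sum_x\kappa_x\mathcal D[a_x],\qquad\kappa_x\ge0 .
$$

Such a generator never raises the total particle number, so it restricts to a finite-dimensional Lindbladian on each $Q_n\mathcal H$. These restrictions define $e^{t\mathcal G}$ on $\mathcal T_f$, and by continuity a semigroup of channels on the trace class. The dense invariant space $\mathcal T_f$ is a core, so $e^{t\mathcal L}$ is the semigroup of [9].

For $R\subseteq V$, the evolution $\tau_t^R$ keeps only the terms of (1.1) contained in $R$. On observables supported in $R$, it agrees with $\tau_t^{E\setminus\partial_ER}$.

**Forms.** A *form* is an arbitrary matrix in the occupation basis. Polynomials in the ladder operators multiply forms on either side, and all sums involved are finite. The adjoints $\mathcal G^*$ and $e^{t\mathcal G^*}$ act on forms: $Q_ne^{t\mathcal G^*}(B)Q_n$ is the finite-dimensional Heisenberg evolution of $Q_nBQ_n$. Inequalities and differential equations for forms are understood after compression by each $Q_n$. Thus no domain questions arise for (1.1).

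**Local oscillations.** Let $\mathbb E_yA=\langle0|_yA|0\rangle_y\otimes\mathbb 1_y$ and $\mathbb E_Y=\prod_{y\in Y}\mathbb E_y$. These are commuting contractive projections. We call $A$ *trivial on $Y$* if $\mathbb E_YA=A$. With $\delta_y(A)=\|A-\mathbb E_yA\|$, telescoping gives

$$
\|A-\mathbb E_YA\|\le\sum_{y\in Y}\delta_y(A).\tag{2.2}
$$

If no edge of $F$ contains $y$, then $\tau_t^F$ commutes with $\mathbb E_y$. Indeed, the site $y$ then decouples and its vacuum is stationary.

## 3. Main results

### 3.1 Ballistic bound for the Bose–Hubbard dynamics

**Theorem 3.1 (Ballistic operator-norm Lieb–Robinson bound).** *Consider (1.1) with $\ell\ge2$, $|J_{xy}|\le J_*$ and $\gamma_x\ge\gamma_{\min}>0$. There are $v,c>0$ such that, for all $t\ge0$, all $X\subseteq R\subseteq V$ with $1\le d:=\operatorname{dist}(X,\partial_ER)<\infty$, and all bounded $A$ supported in $X$,*

$$
\|\tau_t(A)-\tau_t^R(A)\|\le2\min\{|X|,|\partial_ER|\}\,\|A\|\Big(\frac{vt}{d}\Big)^{cd}.\tag{3.1}
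$$

*(a) For $\ell\ge3$, one can take $c=(\ell-2)/(\ell-1)$, and $v$ depends only on $\ell,\Delta,J_*,\gamma_{\min}$.*

*(b) For $\ell=2$, the constants depend only on $\Delta,J_*,\gamma_{\min}$ and on upper bounds $\gamma_x\le\gamma_{\max}$, $|U_x|\le U_*$.*

If $d=\infty$, the two evolutions agree on $A$. Since $\log z\le z-1$, we have

$$
(vt/d)^{cd}\le e^{-c(d-vt)},
$$

so $v$ is a Lieb–Robinson velocity in the usual sense. In case (a), the bound keeps the uniformity in $U_x$ and $\mu_x$ of [9, Thm. 3.1] and needs no upper bound on the loss rates.

Neither the form of (3.1) nor the range of $\ell$ can be improved.

**Proposition 3.2 (Sharpness).** *For each $d\ge1$ there is a chain with $J_*=1$, $U_x=\mu_x=0$ and any prescribed constant loss rate, together with a one-site projection $A$ and a region $R$ with $\operatorname{dist}(X,\partial_ER)=d$, such that the following hold.*

*(a) If $\ell\ge2$, the left side of (3.1) is at least $(t/(\pi d))^{4d}$ for $0<t\le d$. It equals $1$ at $t=\pi(d+1)/2$.*

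*(b) If $\ell=1$, it equals $1$ for all $0<t\le d$.*

### 3.2 Cat-code dissipation

The second model of [9] has the generator

$$
\mathcal L^\gamma=-i\Big[\sum_xH_x+\sum_bH_b,\,\cdot\Big]+\gamma\sum_x\gamma_x\mathcal D[a_x^4-\alpha_x^4],\qquad\gamma\ge1.\tag{3.2}
$$

Here $H_b$ is a Hermitian polynomial of degree at most four in the ladder operators on $b$. Each $H_x$ is a Hermitian on-site polynomial whose terms commute with $N_x$ or have degree at most four. As in [9, Prop. 3.2], the coefficients and amplitudes $\alpha_x$ are uniformly bounded, and $0<\gamma_{\min}\le\gamma_x\le\gamma_{\max}$. That proposition gives superpolynomial decay at fixed time on $\mathbb Z^D$.

**Proposition 3.3 (Ballistic four-photon bound).** *Under the hypotheses of [9, Prop. 3.2], the evolution generated by (3.2) satisfies (3.1) with $c=1/3$. The velocity $v$ is independent of the volume and of $\gamma\ge1$.*

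## 4. Proof of main results

Sections 4.1–4.3 provide the inputs, and Sections 4.4–4.6 prove the bounds. Constants $C$ may change from line to line. They depend only on the parameters listed in the relevant part of Theorem 3.1.

### 4.1 Exponential regularization input

Put $\nu=1/(\ell-1)$. Fix an edge $b$ and an integer $r\ge0$. For $0<s\le1$, define

$$
M(s)=\lambda\big(s^{-\nu}+rs^{-1/2}\big),\qquad
W_s=(2-s)\mathbb 1+\sum_xq_xe^{N_x-M(s)},\qquad q_x=(2\Delta)^{-\operatorname{dist}(x,b)}.
$$

Then $W_s\ge\mathbb 1$ and $\sum_xq_x\le4$. As $s\downarrow0$, the weight $W_s$ tends entrywise to $W_0:=2\cdot\mathbb 1$.

**Lemma 4.1.** *There is $\lambda\ge\max\{20,4\ell,2\log(2\Delta)\}$, depending only on $\ell,\Delta,J_*,\gamma_{\min}$, such that $\partial_sW_s+\mathcal G^*W_s\le0$ for every admissible $\mathcal G$ and $0<s\le1$.*

*Proof.* For $m\ge1$,

$$
\mathcal D[a^m]^*e^N=-(1-e^{-m})N(N-1)\cdots(N-m+1)e^N\le0 .
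$$

In particular, we may discard the one-photon terms. The on-site Hamiltonian commutes with $W_s$. For an edge $\{x,y\}$,

$$
\begin{aligned}
i[H_{\{x,y\}},e^{N_x}]&=2\sinh(\tfrac12)\,e^{N_x/2}\big(iJ_{xy}a_x^\dagger a_y+\text{h.c.}\big)e^{N_x/2}\\
&\le2J_*(N_x+N_y)e^{N_x}\le2J_*\big(2N_xe^{N_x}+N_ye^{N_y}\big).
\end{aligned}
$$

Neighboring weights satisfy $q_x\le2\Delta q_y$. Also $M\ge\lambda$ and $|M'|\le M/s\le M^\ell/\lambda$. Therefore

$$
\partial_sW_s+\mathcal G^*W_s\le-\mathbb 1+\sum_xq_x\,\phi(N_x)e^{N_x-M},
$$

where

$$
\phi(n)=M^\ell/\lambda+8J_*\Delta^2n-\tfrac12\gamma_{\min}\,n(n-1)\cdots(n-\ell+1).
$$

If $n\ge M/2$, each factor in the last product is at least $M/4$. For large $\lambda$, this gives

$$
\phi(n)\le n\Big[2M^{\ell-1}/\lambda+8J_*\Delta^2-\tfrac12\gamma_{\min}(M/4)^{\ell-1}\Big]\le0 .
$$

If $n<M/2$, then $\phi(n)e^{n-M}\le(M^\ell+4J_*\Delta^2M)e^{-M/2}\le1/4$ for large $\lambda$. The claim follows from $\sum_xq_x\le4$. ∎

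Fix this $\lambda$. For a form $B$, set

$$
\|B\|_{(s)}=\|W_s^{-1/2}BW_s^{-1/2}\|\in[0,\infty].
$$

This norm is invariant under taking adjoints, and $\|B\|_{(0)}=\|B\|/2$.

**Lemma 4.2 (Weighted Duhamel estimate).** *Let $\mathcal G$ be admissible, and let $Z,Z'$ be diagonal forms whose entries have nonnegative real part. Suppose that $B_s,S_s$ are entrywise continuous on $[s_0,s_1]\subseteq[0,1]$ and satisfy*

$$
-\partial_sB_s=\mathcal G^*B_s-ZB_s-B_sZ'+S_s .
$$

*Then*

$$
\|B_{s_0}\|_{(s_0)}\le\|B_{s_1}\|_{(s_1)}+\int_{s_0}^{s_1}\|S_u\|_{(u)}\,du .
$$

*Proof.* We compress by $Q_n$, which commutes with $W_s,Z,Z'$, and take the supremum over $n$ at the end.

Let $0<s\le u$. By Lemma 4.1, $e^{(u-s)\mathcal G^*}W_u$ is nonincreasing in $u$, so it is at most $W_s$. The inequality $\|B\|_{(u)}\le1$ is equivalent to

$$
\begin{pmatrix}W_u&B\\B^\dagger&W_u\end{pmatrix}\ge0 .
$$

Complete positivity therefore gives $\|e^{(u-s)\mathcal G^*}B\|_{(s)}\le\|B\|_{(u)}$.

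The map $B\mapsto e^{-\varepsilon Z}Be^{-\varepsilon Z'}$ contracts each of these norms, because both factors are contractions commuting with the weight. By the Lie product formula, the homogeneous equation thus propagates contractively from $\|\cdot\|_{(u)}$ to $\|\cdot\|_{(s)}$. Variation of constants proves the claim for $s_0>0$. At fixed $n$, the case $s_0=0$ follows by continuity. ∎

### 4.2 Multiplication by ladder operators

In the weighted norm, a ladder operator near $b$ costs a factor $\sqrt{M(s)}$, up to a small error.

**Lemma 4.3.** *Let $\|A\|\le1$, $0<s\le1$ and $M=M(s)$. Let $P,P'$ be monomials in the ladder operators on $\Lambda_r$, of total degree $m$. The following hold with absolute constants.*

*(a) If $m\le3$, then $\|PAP'\|_{(s)}\le\|W_s^{-1/4}PAP'W_s^{-1/4}\|\le CM^{m/2}$.*

*(b) If $m\le2$, $y\in\Lambda_r$ and $B\in\{[a_y,A],[a_y^\dagger,A],[N_y,A]\}$, then*

$$
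\|PBP'\|_{(s)}\le CM^{m/2}\|B\|_{(s)}+Cs^r .
$$

*Proof.* Write $W=W_s$. For $x\in\Lambda_r$, we have $q_x\ge(2\Delta)^{-r}\ge e^{-M/2}$. Hence

$$
W\ge e^{N_x/4}\quad\text{on the subspace }N_x>2M.\tag{4.1}
$$

It follows that $N_x+3\le CMW^{1/6}$ everywhere. The diagonal operators $P^\dagger P$ and $PP^\dagger$ are thus at most $CM^{\deg P}W^{1/2}$, and likewise for $P'$. This proves (a).

For (b), let $a^\#$ be a ladder operator at $x\in\Lambda_r$, and let $\Pi$ project onto $N_x\le2M$. Changing one occupation by one changes $W$ by at most a factor $e$. Together with (4.1), this gives

$$
\|W^{-1/2}a^\#\Pi W^{1/2}\|\le C\sqrt M,
$$

$$
\|W^{-1/2}a^\#(\mathbb 1-\Pi)W^{1/4}\|\le C\sup_{n>2M}\sqrt{n+1}\,e^{-n/16}\le Ce^{-M/10}.
$$

Every form $B'$ therefore satisfies

$$
\|a^\#B'\|_{(s)}\le C\sqrt M\|B'\|_{(s)}+Ce^{-M/10}\|W^{-1/4}B'W^{-1/4}\| .
$$

Taking adjoints gives the same bound for $B'a^\#$. Apply these bounds $m$ times and estimate the last norm by (a). The total error is at most

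$$
CM^{3/2}e^{-M/10}\le Ce^{-M/20}\le Ce^{-r/\sqrt s}\le Cs^r .\qquad∎
$$

### 4.3 Commutator identities for two-photon loss

**Lemma 4.4.** *Let $\ell=2$, let $\mathcal G$ be admissible, and let $A$ be a form. Put $B_x=[a_x,A]$ and $\Theta_x=[N_x,A]$. Then*

$$
[a_y,\mathcal G^*A]=\mathcal G^*B_y-2\gamma_ya_y^\dagger B_ya_y-Z_yB_y+(\gamma_y+iU_y)\Theta_ya_y-i\sum_xJ_{yx}B_x,\tag{4.2}
$$

$$
[N_y,\mathcal G^*A]=\mathcal G^*\Theta_y-i\sum_x\big[J_{yx}a_y^\dagger a_x-J_{xy}a_x^\dagger a_y,\,A\big].\tag{4.3}
$$

*The sums run over $x$ with $\{x,y\}\in F$, and $Z_y=(\gamma_y-iU_y)N_y+\kappa_y/2+i\mu_y$. If $\kappa_y=2\gamma_y$, then*

$$
\mathcal G^*B_y-2\gamma_ya_y^\dagger B_ya_y=\mathcal G_y^*B_y-\gamma_y(N_yB_y+B_yN_y),\tag{4.4}
$$

*where $\mathcal G_y$ is the admissible generator obtained from $\mathcal G$ by setting $\kappa_y=0$.*

*Proof.* Both derivations commute with every term of $\mathcal G^*$ that does not involve $y$. We drop the index $y$, and write $H$ for the Hamiltonian of $\mathcal G$.

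By the Jacobi identity, the Hamiltonian contributes $i[[a,H],A]$ to $[a,\mathcal G^*A]-\mathcal G^*B$. Here

$$
[a,H]=UNa-\mu a-\sum_xJ_{yx}a_x,\qquad[Na,A]=NB+\Theta a .
$$

For the dissipators, the commutation relations give

$$
\begin{aligned}
{}[a,\mathcal D[a^2]^*A]-\mathcal D[a^2]^*B&=2a^\dagger Aa^2-NaA-ANa=\Theta a-NB-2a^\dagger Ba,\\
[a,\mathcal D[a]^*A]-\mathcal D[a]^*B&=-\tfrac12B .
\end{aligned}
$$

The first line uses $a^\dagger Aa^2=NAa-a^\dagger Ba$ and $NaA=NAa+NB$. Adding the contributions proves (4.2).

The derivation $[N,\cdot]$ commutes with all on-site terms, since they are invariant under phase rotations. Only $i[[N,H],A]$ remains, which gives (4.3). Finally, (4.4) is the definition of $2\gamma_y\mathcal D[a_y]^*$. ∎

The term $2\gamma_ya_y^\dagger B_ya_y$ in (4.2) has the nonintegrable size $M(s)\|B_y\|_{(s)}$. Identity (4.4) replaces it by damping terms, which cost nothing in Lemma 4.2.

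### 4.4 Proof of the Bose–Hubbard bound for $\ell\ge3$

*Proof of Theorem 3.1(a).* Normalize $\|A\|=1$. For $F\subseteq E$, Duhamel's formula reads

$$
\tau_t(A)-\tau_t^F(A)=\sum_{b\in E\setminus F}\int_0^t\tau_s^F\big(i[H_b,\tau_{t-s}(A)]\big)\,ds .
$$

Apply Lemmas 4.2 and 4.3(a) with the weight centered at $b$ and $r=0$. For bounded $A'$ and $s\le1$, they give

$$
\|\tau_s^F([H_b,A'])\|\le2\|[H_b,A']\|_{(s)}\le Cs^{-\nu}\|A'\| .
$$

For $s>1$, use $\tau_s^F=\tau^F_{s-1}\tau^F_1$ and contractivity. Since $H_b$ commutes with $\mathbb E_bA'$, we may replace $A'$ by $A'-\mathbb E_bA'$. By (2.2),

$$
\|\tau_t(A)-\tau_t^F(A)\|\le\sum_{b\in E\setminus F}\ \sum_{x\in b}\int_0^tw(s)\,\delta_x(\tau_{t-s}(A))\,ds,\qquad w(s)=C(1+s^{-\nu}).\tag{4.5}
$$

The rest of the proof uses only (4.5), the condition $\nu<1$, and factorization over decoupled regions. For $\omega\ge1$, put

$$
z_y=\sup_{u\ge0}e^{-\omega u}\delta_y(\tau_u(A))\le2,\qquad\hat w=\int_0^\infty e^{-\omega s}w(s)\,ds\le C\omega^{\nu-1}.
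$$

For $y\notin X$, let $F$ consist of the edges not containing $y$. Then $\tau_u^F(A)$ is trivial on $y$, so $\delta_y(\tau_u(A))\le2\|\tau_u(A)-\tau_u^F(A)\|$. Thus (4.5) gives the componentwise inequality

$$
z\le2\cdot\mathbf 1_X+2\hat w\,\mathsf Kz,
$$

where $\mathsf K_{yx}$ counts the edges containing both $x$ and $y$. This matrix is symmetric, with row sums at most $2\Delta$. If $\xi:=4\Delta\hat w\le1/2$, iteration yields $z\le2\sum_{n\ge0}(2\hat w\mathsf K)^n\mathbf 1_X$.

Let $\zeta_y$ count the edges of $\partial_ER$ containing $y$. The pairing $\langle\zeta,(2\hat w\mathsf K)^n\mathbf 1_X\rangle$ vanishes for $n<d$, and it is always at most $\Delta\min\{|X|,|\partial_ER|\}\xi^n$. Taking $F=E\setminus\partial_ER$ in (4.5), we obtain

$$
\|\tau_t(A)-\tau_t^R(A)\|\le e^{\omega t}\hat w\langle\zeta,z\rangle\le\min\{|X|,|\partial_ER|\}\,e^{\omega t}\xi^{d+1}.
$$

If $vt\ge d$, then (3.1) follows from contractivity. If $0<vt<d$, choose $\omega=d/t$. For $v$ large enough, this gives $\omega\ge1$, $\xi\le1/2$, and $e^{\omega t}\xi^d\le(vt/d)^{(1-\nu)d}$. ∎

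### 4.5 Proof of the Bose–Hubbard bound for $\ell=2$

We first estimate the effect of deleting one edge for a short time. The observable may act on the whole complement of a ball around that edge. This generality is what later allows us to iterate.

**Proposition 4.5 (Edge deletion).** *Let $\ell=2$. There are $C_0\ge1$ and $c_0>0$, with the dependencies of Theorem 3.1(b), such that*

$$
\|\tau_t^F(A)-\tau_t^{F\setminus\{b\}}(A)\|\le(C_0t^{c_0})^r\|A\|
$$

*whenever $0<t\le1$, $b\in F\subseteq E$, $r\ge1$, and $A$ is bounded and trivial on $\Lambda_{r-1}$.*

*Proof.* At the cost of doubling $C_0$, assume $A=A^\dagger$ and $\|A\|\le1$. Use the weight with this $b$ and $r$, so that

$$
M(s)=\lambda(s^{-1}+rs^{-1/2})\le2\lambda r/s .
$$

We absorb powers of $r$ into factors $C^r$.

Put $k=\lfloor r/2\rfloor\le r-1$, and let $\sigma\in(0,t]$ be a time chosen below. During $[0,\sigma]$, we add one-photon loss on $\Lambda_k$:

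$$
\mathcal G=\mathcal L_F+\sum_{y\in\Lambda_k}2\gamma_y\mathcal D[a_y],\qquad
A_s=\begin{cases}\tau^F_{t-s}(A),&\sigma\le s\le t,\\ e^{(\sigma-s)\mathcal G^*}A_\sigma,&0\le s\le\sigma.\end{cases}
$$

Each $A_s$ is a self-adjoint contraction. Define

$$
g_y(s)=\|[a_y,A_s]\|_{(s)}=\|[a_y^\dagger,A_s]\|_{(s)},\qquad h_y(s)=\|[N_y,A_s]\|_{(s)} .
$$

Both vanish at $s=t$ for $y\in\Lambda_{r-1}$. For $x,y\in\Lambda_r$, Lemma 4.3(a) gives

$$
g_y\le C\sqrt M,\qquad h_y\le CM,\qquad\|[a_x^\dagger a_y,A_s]\|_{(s)}\le CM.\tag{4.6}
$$

The Leibniz rule and Lemma 4.3(b) give the finer bound

$$
\|[a_x^\dagger a_y,A_s]\|_{(s)}\le C\sqrt M\,(g_x+g_y)+Ct^r.\tag{4.7}
$$

**Step 1: the interval $[\sigma,t]$.** Here we keep the critical term, which costs a fixed power of $1/\sigma$. Apply Lemma 4.2 to (4.2) and (4.3) for the generator $\mathcal L_F$, treating the critical term as a source. For $y\in\Lambda_{r-1}$, Lemma 4.3(b) and (4.7) yield

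$$
\begin{aligned}
g_y(s)&\le\int_s^t\Big(c_1Mg_y+C\sqrt M\,h_y+C\sum_{x\sim y}g_x+Ct^r\Big)du,\\
h_y(s)&\le\int_s^t\Big(C\sqrt M\Big(g_y+\sum_{x\sim y}g_x\Big)+Ct^r\Big)du .
\end{aligned}
$$

Here $c_1$ is an absolute multiple of $\gamma_{\max}$.

Let $G_j(s)=\max_{y\in\Lambda_j}\big(g_y(s)+s^{1/4}h_y(s)\big)$. Multiply the second inequality by $s^{1/4}$ and use $s\le u$ under the integral. The coefficients $1$ and $u^{\pm1/4}\sqrt{M(u)}$ are all at most $Cru^{-3/4}$. Hence, for $j\le r-1$,

$$
G_j(s)\le\int_s^t\big(c_1MG_j+\beta\,(G_{j+1}+t^r)\big)\,du,\qquad\beta(u)=Cru^{-3/4}.
$$

By (4.6), $G_r\le Cr/\sigma$ on $[\sigma,t]$. Put $\psi(s)=c_1\int_s^tM\,du$ and $\widehat G_j=e^{-\psi}G_j$. Gronwall's inequality gives

$$
\widehat G_j(s)\le\int_s^t\beta\,(\widehat G_{j+1}+t^r)\,du .
$$

Iterate this $n=r-k\ge r/2$ times. With $I=\int_0^t\beta\,du\le Crt^{1/4}$ and $n!\ge(n/e)^n$, we find

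$$
\widehat G_k(s)\le\frac{I^n}{n!}\,\frac{Cr}\sigma+t^re^I\le C^r\sigma^{-1}t^{r/8}.
$$

Moreover, $\psi(s)\le c_1\lambda(\log(1/\sigma)+2r)$. Therefore $G_k(s)\le C^r\sigma^{-p}t^{r/8}$, where $p=1+c_1\lambda$. The exponent $p$ does not depend on $r$, and $C$ does not depend on $\sigma$. We now choose

$$
\sigma=\min\{t,\ t^{r/(16p)}\}
$$

and obtain

$$
G_k(s)\le C^rt^{r/16},\qquad\sigma\le s\le t.\tag{4.8}
$$

If $\sigma=t$, then (4.8) holds simply because $G_k(t)=0$.

**Step 2: the interval $(0,\sigma]$.** Let $y\in\Lambda_k$. All its neighbors lie in $\Lambda_r$. Equation (4.3), Lemma 4.2 and (4.6) give

$$
h_y(s)\le h_y(\sigma)+C\int_s^\sigma M\,du\le h_y(\sigma)+Cr\log(\sigma/s).
$$

On this interval $\kappa_y=2\gamma_y$, so the cancellation (4.4) applies to (4.2). Use Lemma 4.2 with the generator $\mathcal G_y$, $Z=Z_y+\gamma_yN_y$ and $Z'=\gamma_yN_y$. The only sources are the last two terms of (4.2). By Lemma 4.3(b) and (4.6),

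$$
g_y(s)\le g_y(\sigma)+C\int_s^\sigma\sqrt M\,(h_y+1)\,du\le g_y(\sigma)+Cr^{3/2}\sqrt\sigma\,\big(h_y(\sigma)+1\big).
$$

The last step uses $\int_0^\sigma u^{-1/2}\log(\sigma/u)\,du=4\sqrt\sigma$. The right side is at most $Cr^{3/2}(G_k(\sigma)+\sqrt\sigma)$, uniformly as $s\downarrow0$. Together with (4.8), this proves

$$
g_y(s)\le C^rt^{c_0r}\qquad\text{for }y\in\Lambda_k,\ 0<s\le t,\qquad c_0=\frac1{32p}.\tag{4.9}
$$

**Step 3: removing the auxiliary loss and the edge.** Let $F'$ be either $F$ or $F\setminus\{b\}$. The difference $Y_s=A_s-\tau^{F'}_{t-s}(A)$ vanishes at $s=t$ and satisfies $-\partial_sY_s=\mathcal L_{F'}^*Y_s+S_s$, where

$$
S_s=\mathbf 1_{F'\ne F}\;i[H_b,A_s]+\mathbf 1_{s<\sigma}\sum_{y\in\Lambda_k}2\gamma_y\mathcal D[a_y]^*A_s .
$$

Both parts are controlled by (4.9). For the first, use (4.7) and $b\subseteq\Lambda_k$. For the second, use Lemma 4.3(b) and the identity

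$$
2\mathcal D[a]^*A_s=[a^\dagger,A_s]\,a-a^\dagger[a,A_s].
$$

Since $|\Lambda_k|\le4\Delta^r$, we get $\|S_s\|_{(s)}\le C^rt^{c_0r}s^{-1/2}$, which is integrable at zero. Lemma 4.2, applied on $[\sigma,t]$ and on $[0,\sigma]$, gives

$$
\|A_0-\tau_t^{F'}(A)\|=2\|Y_0\|_{(0)}\le C^rt^{c_0r}.
$$

The operator $A_0$ is the same for both choices of $F'$, so the triangle inequality finishes the proof. ∎

*Proof of Theorem 3.1(b).* By contractivity, we may assume $0<vt<d$. Set

$$
n=\lceil d/2\rceil,\qquad\varepsilon=t/n,\qquad\eta=C_0(2t/d)^{c_0},\qquad\xi=2\Delta\eta .
$$

For $v$ large enough, $\varepsilon\le2t/d\le1$ and $\xi\le1/(2\Delta)$.

We first express Proposition 4.5 in terms of oscillations. For a bounded $A'$ and an edge $b\in F$, write

$$
A'=\sum_{j=0}^m(\mathbb E_{\Lambda_{j-1}}-\mathbb E_{\Lambda_j})A'+\mathbb E_{\Lambda_m}A' .
$$

The $j$th summand is trivial on $\Lambda_{j-1}$. By (2.2), its norm is at most $\sum_{x:\operatorname{dist}(x,b)=j}\delta_x(A')$. Apply contractivity to the term $j=0$ and Proposition 4.5 to all other terms. Letting $m\to\infty$ gives

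$$
\|(\tau_\varepsilon^F-\tau_\varepsilon^{F\setminus\{b\}})(A')\|\le2\sum_x\eta^{\operatorname{dist}(x,b)}\delta_x(A').\tag{4.10}
$$

Next, delete the edges at a site $y$ one at a time. The resulting evolution commutes with $\mathbb E_y$, so it does not increase $\delta_y$. Since $\delta_y(\cdot)\le2\|\cdot\|$, we obtain the influence estimate

$$
\delta_y(\tau_\varepsilon^F(A'))\le\delta_y(A')+4\sum_{b'\ni y}\sum_x\eta^{\operatorname{dist}(x,b')}\delta_x(A').\tag{4.11}
$$

Define $\Phi_b(A')=\sum_x\xi^{\operatorname{dist}(x,b)}\delta_x(A')$. If $y\in b'$, then

$$
\operatorname{dist}(x,b)\le\operatorname{dist}(x,b')+1+\operatorname{dist}(y,b).
$$

Sum (4.11) against $\xi^{\operatorname{dist}(y,b)}$, and use (2.1) with $\eta/\xi=1/(2\Delta)$. This gives

$$
\Phi_b(\tau^F_\varepsilon(A'))\le\Big(1+\frac8\xi\max_x\sum_{b'}(\eta/\xi)^{\operatorname{dist}(x,b')}\Big)\Phi_b(A')\le\frac{17\Delta}{\xi}\,\Phi_b(A').
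$$

The right side of (4.10) is at most $2\Phi_b(A')$. Telescoping over the $n$ time steps and using $n-1\le d/2$, we get

$$
\|(\tau_t^F-\tau_t^{F\setminus\{b\}})(A)\|\le2\sum_{j=0}^{n-1}\Phi_b(\tau^F_{j\varepsilon}(A))\le8\|A\|\Big(\frac{17\Delta}\xi\Big)^{d/2}\sum_{x\in X}\xi^{\operatorname{dist}(x,b)} .
$$

Finally, delete the edges of $\partial_ER$ one at a time. Each has distance at least $d$ from $X$. Applying (2.1) to either the sum over $x$ or the sum over $b$ gives

$$
\|\tau_t(A)-\tau_t^R(A)\|\le16\Delta\min\{|X|,|\partial_ER|\}\,\|A\|\,(17\Delta^3\xi)^{d/2}.
$$

Since $\xi=2\Delta C_0(2t/d)^{c_0}$ and $d\ge1$, this implies (3.1) with $c=c_0/2$ and $v$ large enough. ∎

### 4.6 Proof of the cat-code bound

*Proof of Proposition 3.3.* We use two facts from [9, Sec. 4.5], which rest on [10, Cor. 3.8, Thm. 3.12, Lem. D.2]. First, the semigroup $T_s$ of any model (3.2) satisfies

$$
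\operatorname{tr}[(N_x+1)^4T_s(\rho)]^{1/4}\le C(1+s^{-1/3})
$$

for all states $\rho$, uniformly in the volume and in $\gamma\ge1$. Second, inputs from $\mathcal T_f$ stay in Sobolev spaces of arbitrarily high order, on which the generators act by their defining formulas. Duhamel's formula is therefore valid for these inputs.

The class (3.2) is closed under deleting edges, so both facts apply to the semigroup $T^F_s$ with edge set $F$. For a state $\rho\in\mathcal T_f$,

$$
\operatorname{tr}[(\tau_t(A)-\tau_t^F(A))\rho]=-i\sum_{b\in E\setminus F}\int_0^t\operatorname{tr}\big[\tau_{t-s}(A)\,[H_b,T_s^F(\rho)]\big]\,ds .
$$

Since $H_b$ has degree at most four, $H_b^2\le C\sum_{x\in b}(N_x+1)^4$. The Cauchy–Schwarz inequality then bounds the trace norm of the commutator by $C(1+s^{-2/3})$. The commutator has zero pairing with every observable that is trivial on $b$.

By (2.2), this proves (4.5) with $\nu=2/3$. The argument following (4.5) now gives (3.1) with $c=1/3$. ∎

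## 5. Consequences

The following statements sharpen [9, Cors. 5.1, 5.3 and 5.4] and extend them to two-photon loss. Their derivation from the locality bound follows [9]. We assume the hypotheses of Theorem 3.1 and write $T_t,T_t^R$ for the channels dual to $\tau_t,\tau^R_t$.

**Corollary 5.1 (Local channel approximation).** *For every integer $r\ge1$,*

$$
\big\|\operatorname{tr}_{V\setminus X}\circ\,(T_t-T_t^{X[r]})\big\|_\diamond\le2|X|(vt/r)^{cr}.
$$

*Proof.* Tensor $\mathcal H$ with a finite-dimensional reference space, on which the generators, the weights and the maps $\mathbb E_y$ act as the identity. The proof of Theorem 3.1 then applies with the same constants to observables on $X$ and the reference. Every edge of $\partial_EX[r]$ has distance $r$ from $X$. The claim follows by duality. ∎

**Corollary 5.2 (Thermodynamic limit).** *On any infinite graph of bounded degree, with uniform coefficient bounds, the finite-volume evolutions converge on the quasi-local algebra to a semigroup $\tau_t^\infty$ of unital completely positive maps. For $A$ supported in a finite set $X$ and $r\ge1$,*

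$$
\|\tau_t^\infty(A)-\tau_t^{X[r]}(A)\|\le2|X|\|A\|(vt/r)^{cr}.
$$

*Proof.* Theorem 3.1 gives this bound with $\tau_t^V$ in place of $\tau_t^\infty$, for every finite $V\supseteq X[r]$. The net $\tau_t^V(A)$ is therefore Cauchy, uniformly on bounded time intervals. Since all the maps are contractions, convergence extends to the norm closure of the local observables. The stated properties are preserved in this limit. ∎

**Corollary 5.3 (Correlation spreading).** *Let $\rho$ be a product state over the sites. Let $A,B$ be contractions supported in $X,Y$, where $\operatorname{dist}(X,Y)\ge2r+2$ and $r\ge1$. Then*

$$
\big|\operatorname{tr}[AB\,T_t(\rho)]-\operatorname{tr}[A\,T_t(\rho)]\operatorname{tr}[B\,T_t(\rho)]\big|\le6(|X|+|Y|)(vt/r)^{cr}.
$$

*Proof.* No edge joins $X[r]$ to $Y[r]$, so the covariance vanishes under the evolution restricted to their union. Apply Corollary 5.1 for $X\cup Y$ to each of the three expectations. ∎

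For fixed $|X|$ and $|Y|$, creating a fixed nonzero covariance across a large distance $d$ thus takes time at least proportional to $d$. The corresponding bound in [9] was of order $d\,e^{-C\sqrt{\log d}}$ and required $\ell>2$.

## 6. Discussion

For the model (1.1), locality uniform in the initial state holds in general exactly when $\ell\ge2$. In that range, the bound has the same form as for finite-range spin systems, up to the constant in the exponent.

Three questions remain. For $\ell=2$, our velocity depends on $U_*$ and $\gamma_{\max}$, and we do not know whether this dependence is necessary. We have not determined the best exponent $c$. Finally, the two-photon argument uses phase invariance of the loss in (4.3), and we have not treated the shifted jumps $a^2-\alpha^2$ of two-component cat codes.

## Appendix A. Proof of Proposition 3.2

We use the perfect-transfer chain of [18]. Let $L=d+1$, $V=\{0,\dots,L\}$, and

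$$
J_{x,x+1}=\sqrt{(x+1)(L-x)}/L\le1 .
$$

Take $X=\{L\}$, $R=\{1,\dots,L\}$ and $A=\mathbb 1-|0\rangle\langle0|_L$. Then $\operatorname{dist}(X,\partial_ER)=d$. If $R$ is initially empty, $\tau_t^R(A)$ has expectation zero. Both evolved observables are positive contractions, so their difference has norm at most one.

The one-particle Hamiltonian is $\mathsf h=-(2/L)S^{(1)}$, where $S^{(1)}$ is the first component of a spin $L/2$. Realizing this spin as the symmetric subspace of $L$ qubits gives

$$
|\langle L|e^{-it\mathsf h}|0\rangle|=|\sin(t/L)|^L .
$$

(a) For $\ell\ge2$, the loss does not act on a single particle. Starting with one particle at site $0$ gives

$$
\|\tau_t(A)-\tau_t^R(A)\|\ge\sin^{2L}(t/L).
$$

The right side equals one at $t=\pi L/2$. For $0<t\le d$, use $\sin(t/L)\ge2t/(\pi L)\ge t/(\pi d)$ and $2L\le4d$.

(b) We adapt the free-hopping obstruction of [9, App. D]. For $\ell=1$ with constant rate $\gamma$, a coherent state with amplitude vector $\boldsymbol\alpha$ stays coherent, and its amplitude at time $t$ is $e^{-\gamma t/2}e^{-it\mathsf h}\boldsymbol\alpha$. Start with amplitude $\alpha$ at site $0$ and vacuum elsewhere. The expectation of $\tau_t(A)$ is then

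$$
1-\exp\big(-|\alpha|^2e^{-\gamma t}\sin^{2L}(t/L)\big).
$$

For every $0<t\le d$, this tends to one as $|\alpha|\to\infty$. ∎
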